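\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Model theory of fields with locally finite group scheme actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60, 14L15; Secondary 12H10, 20F50, 20J05.}
\thanks{\textit{Key words and phrases}. Group scheme action, Model companion, Simple theory, Frattini cover.}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}

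\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Hoffmann and Kowalski proved that the theory of actions of a finite group scheme on fields has a simple model companion. We extend their theorem to a necessary and sufficient criterion for directed unions of finite group schemes whose component group splits over a finite extension of the base field. We also find all groups $G$ such that the theory of fields with a $G$-action has a model companion. They are the locally free groups, and the locally finite groups whose $\ell$-subgroups are finite or Pr\"ufer for every prime $\ell$. For fields with a named non-empty finite $p$-basis, the locally free groups have to be replaced with the subgroups of $\Qq$.
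\end{abstract}

\maketitle

\section{Introduction}
This paper is about the question of which group schemes have a companionable theory of actions on fields. The starting point is the main theorem of Hoffmann and Kowalski \cite{HK}: for a finite group scheme $\fg$ over a field $\ka$, the theory of $\fg$-fields has a model companion $\fg$-DCF, and this model companion is simple. We determine how far the finiteness assumption can be weakened.

Let $\fg$ be a \emph{locally finite group scheme} over $\ka$, that is a directed union of finite group schemes. Its infinitesimal part is measured by the Lie algebra $\lie(\fg)$. Its \'etale part is given by the locally finite group $G=\fg(\ka^{\alg})$ together with the image $\Delta$ of the absolute Galois group of $\ka$ in $\aut(G)$. We assume that $\Delta$ is finite, which is automatic if $\fg$ is finite, if $\fg$ is constant, or if $\ka$ is separably closed. A subgroup $Q\leqslant G\rtimes\Delta$ is \emph{transitive} if $Q\Delta=G\rtimes\Delta$. The decisive class of groups is the class of \emph{thin} groups. These are the locally finite groups in which, for each prime $\ell$, every $\ell$-subgroup is finite or isomorphic to the Pr\"ufer group $\Zz(\ell^\infty)$ (see Definition \ref{defthin} and Proposition \ref{sylow}).

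Let us describe what was known beyond the finite case. Actions of formal groups have model companions by \cite{HK1}. For an abstract group $G$, the model companion of the theory of fields with a $G$-action is called $G$-TCF. It exists for finite groups \cite{Sjo,HK2}, for free groups (see \cite{Sjo}) and for $\Qq$ \cite{Med}. Beyarslan and Kowalski settled the case of torsion Abelian groups in \cite{BK1}, and it is remarked in \cite[Remark 4.13(5)]{HK} that there was not even a conjecture for locally finite groups in general. On the negative side, Hrushovski showed that $\Zz^2$-TCF does not exist (see \cite{Kik}). By \cite{BK2}, the same holds for finitely generated groups such that the universal Frattini cover of the profinite completion has a kernel which is not small. Recently, Yanagawa \cite{Yan} excluded all groups containing a Baumslag--Solitar group.

Our main results are the following.
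\begin{enumerate}
\item For $\fg$ as above, the theory of $\fg$-fields has a model companion if and only if $\lie(\fg)$ is finite-dimensional and all minimal transitive subgroups of $G\rtimes\Delta$ are thin. The model companion is then simple (Theorem \ref{main}). For $\Delta=1$, the second condition just says that $G$ is thin.

\item For an arbitrary group $G$, the theory $G$-TCF exists if and only if $G$ is locally free or thin. The same holds over each base field of positive characteristic (Theorem \ref{groups} and Corollary \ref{tcf}).

\item The theory of $G$-actions on fields with a named $p$-basis of size $e\geqslant1$ has a model companion if and only if $G$ embeds in $\Qq$ or $G$ is thin (Theorem \ref{imperfect}).
\end{enumerate}
Both conditions in Item (1) are trivially true for a finite $\fg$, so this item contains the theorem of Hoffmann and Kowalski. Item (2) implies that for a finitely generated $G$, the theory $G$-TCF exists exactly when $G$ is finite or free, and it answers Questions 4.6, 4.8 and 4.11 of \cite{BK2}. Item (3) answers \cite[Question 5.9]{HK}. Two matters remain open: we do not treat infinite $\Delta$, and over a fixed base field of characteristic $0$ we prove the ``only if'' part of Item (2) only for groups which have torsion or are directed unions of finitely presented groups.

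The plan of the paper is as follows. Section \ref{secsetup} introduces $\fg$-fields and attaches a locally profinite Galois group to a free action. Section \ref{secec} describes existentially closed $\fg$-fields through their fields of constants. Section \ref{secthin} contains the group theory, which is used in Section \ref{secmc} to prove Item (1). In Section \ref{secgroups}, we show that a model companion forces infinite finitely generated subgroups to have cohomological dimension one, which gives Item (2). Item (3) is proved in Section \ref{secimp}.

\section{Locally finite group scheme actions: set-up and Galois groups}\label{secsetup}
Throughout, $\ka$ is a field of characteristic $p\geqslant0$ and $\ell$ denotes a prime number. We write ``e.c.'' for ``existentially closed''. The theories of actions considered below are inductive, so they have a model companion if and only if their e.c.\ models form an elementary class. A profinite group is \emph{small} if it has finitely many open subgroups of each index. We refer to \cite{FJ} for profinite groups and pseudo-algebraically closed (PAC) fields.

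\subsection{Definitions and the first-order language}
\begin{definition}
A \emph{locally finite group scheme} $\fg$ over $\ka$ is a directed system $(\fg_i)_{i\in I}$ of finite group schemes over $\ka$ whose transition homomorphisms are closed immersions. A \emph{$\fg$-ring} is a $\ka$-algebra $R$ with compatible right actions of the $\fg_i$ on $\spec(R)$.
\end{definition}
We fix such a $\fg$ until the end of Section \ref{secmc}. We write $\fg_i=\spec(H_i)$ and $e_i=\dim_\ka H_i$. The action of $\fg_i$ is given by a coaction $\partial_i:R\to R\otimes_\ka H_i$, whose ring of constants is $R^{\fg_i}=\{x\mid\partial_i(x)=x\otimes1\}$. We set
$$G_i:=\fg_i(\ka^{\alg}),\qquad G:=\bigcup_iG_i,\qquad\lie(\fg):=\bigcup_i\lie(\fg_i).$$
Let $\Delta$ be the image of $\aut(\ka^{\alg}/\ka)$ in $\aut(G)$. \emph{We assume that $\Delta$ is finite}, and we put
$$E:=G\rtimes\Delta,\qquad E_i:=G_i\rtimes\Delta.$$
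A subgroup $Q\leqslant E$ is \emph{transitive} if $Q\Delta=E$. Such a subgroup has index at most $|\Delta|$, so minimal transitive subgroups exist.

Let $H_i^+$ be the augmentation ideal of $H_i$. An element $\xi\in\lie(\fg_i)$ is a functional on $H_i$ vanishing on $1$ and on $(H_i^+)^2$. It acts on each $\fg$-ring as the derivation $D_\xi:=(\id\otimes\xi)\circ\partial_i$. If $p=0$, then $\lie(\fg)=0$.

As in \cite[Section 2.2]{HK}, the language $L_{\fg_i}$ consists of the language of rings, constants for $\ka$, and function symbols for the coordinates of $\partial_i$ in a basis of $H_i$. The class of $\fg$-fields is elementary in the union $L_\fg$ of these languages. For $i\leqslant j$, the coordinates of $\partial_i$ are $\ka$-linear combinations of those of $\partial_j$. Hence each $L_\fg$-formula may be regarded as an $L_{\fg_j}$-formula for some $j$.

We need the following two algebraic results.
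\begin{fact}[{\cite[Lemma 3.3 and Theorem 4.4]{HK}}]\label{hk}
Let $\fh$ be a finite group scheme over $\ka$.
\begin{enumerate}
\item Actions of $\fh$ extend uniquely to tensor products over an $\fh$-ring, and from domains to their fields of fractions.
\item If $K$ is an $\fh$-field, then $[K:K^{\fh}]$ is at most the order of $\fh$.
\end{enumerate}
\end{fact}
By uniqueness, Item (1) holds for $\fg$ as well.

\subsection{Free actions}
For a $\fg$-field $K$, we write $C_i:=K^{\fg_i}$. Thus $C_j\subseteq C_i$ for $i\leqslant j$.
\begin{definition}
A $\fg$-field $K$ is \emph{free} if for each $i$ there are $x_1,\ldots,x_{e_i}\in K$ such that $\partial_i(x_1),\ldots,\partial_i(x_{e_i})$ is a $K$-basis of $K\otimes_\ka H_i$.
\end{definition}
Freeness is expressed by existential sentences, so it passes to $\fg$-field extensions.

\begin{lemma}\label{freeext}
Each $\fg$-field $K$ has a purely transcendental free $\fg$-field extension.
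\end{lemma}
\begin{proof}
Let $V$ be the direct sum of countably many copies of the algebra $\bigcup_iH_i^*$. Left multiplication by $H_i^*$ makes $V$ an $H_i$-comodule, compatibly in $i$. Hence $\Frac(K\otimes_\ka\mathrm{Sym}(V))$ is a $\fg$-field. Let $(h_r)$ and $(u_r)$ be dual bases of $H_i$ and $H_i^*$. The unit $1^{(m)}$ of the $m$-th copy satisfies $\partial_i(1^{(m)})=\sum_ru_r^{(m)}\otimes h_r$. The matrix $(u_r^{(m)})_{r,m\leqslant e_i}$ has algebraically independent entries, so it is invertible.
\end{proof}

\begin{lemma}\label{torsor}
Let $K$ be a free $\fg$-field and $i\in I$.
\begin{enumerate}
\item The map $K\otimes_{C_i}K\to K\otimes_\ka H_i$, $x\otimes y\mapsto x\partial_i(y)$, is an isomorphism of $K$-algebras.
\item If $K\subseteq L$ is a $\fg_i$-field extension, then $L=K\otimes_{C_i}L^{\fg_i}$. Conversely, if $C_i\subseteq C'$ is a field extension and $K\otimes_{C_i}C'$ is a field, then it is a $\fg_i$-field extension of $K$ with constants $C'$.
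\item If $p>0$, then the common kernel of the $D_\xi$ for $\xi\in\lie(\fg_i)$ is $C_iK^p$, and $[K:C_iK^p]=p^{\dim\lie(\fg_i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in Item (1) is onto by freeness, so it is bijective by Fact \ref{hk}(2). Therefore, elements $x_1,\ldots,x_{e_i}$ witnessing freeness form a basis of $K$ over $C_i$, and for the same reason a basis of $L$ over $L^{\fg_i}$. This gives the first part of Item (2). For the second part, let $\fg_i$ act trivially on $C'$ and use that $C'$ is flat over $C_i$.

The isomorphism from Item (1) takes the ideal of the diagonal to $K\otimes_\ka H_i^+$. So it identifies $\Omega_{K/C_i}$ with $K\otimes_\ka H_i^+/(H_i^+)^2$, and $dx$ with the class of $\partial_i(x)-x\otimes1$. Item (3) follows, since $\ker(d)=C_iK^p$ and $[K:C_iK^p]=p^{\dim\Omega_{K/C_i}}$.
\end{proof}

\subsection{The Galois group of a free action}
Let $K$ be a free $\fg$-field, and fix an algebraic closure $K^{\alg}\supseteq\ka^{\alg}$. We define
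$$N=N(K):=\aut(K^{\alg}/K),\qquad\Gamma_i:=\aut(K^{\alg}/C_i),\qquad\Gamma=\Gamma(K):=\bigcup_i\Gamma_i.$$
So $N$ and $\Gamma_i$ are the absolute Galois groups of $K$ and $C_i$. The group $\Gamma$ is a topological group in which $N$ and all the $\Gamma_i$ are open profinite subgroups. A subgroup of $\Gamma$ is closed if and only if its intersection with $N$ is closed. We call $\Gamma'\leqslant\Gamma$ \emph{transitive} if $\Gamma'N=\Gamma$.

We regard the inclusion $\iota:K\to K^{\alg}$ as a point of $\spec(K)$. By Lemma \ref{torsor}(1), the map $g\mapsto\iota\cdot g$ is a bijection from $G_i$ onto the set of $C_i$-embeddings of $K$ into $K^{\alg}$. Hence for each $\gamma\in\Gamma$ there is a unique $g_\gamma\in G$ with $\gamma\circ\iota=\iota\cdot g_\gamma$. Let $\bar\gamma\in\Delta$ be the automorphism of $G$ induced by $\gamma$. We have $g_{\gamma\gamma'}=g_\gamma\bar\gamma(g_{\gamma'})$, so
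$$\rho=\rho_K:\Gamma\longrightarrow E,\qquad\rho(\gamma):=(g_\gamma,\bar\gamma)$$
is a homomorphism. The bijections above give
\begin{equation}\label{rho}
\rho^{-1}(\Delta)=N,\qquad\rho^{-1}(E_i)=\Gamma_i,\qquad\rho(\Gamma_i)\Delta=E_i.
\end{equation}
In particular, $\Gamma'\leqslant\Gamma$ is transitive if and only if $\rho(\Gamma')$ is transitive in $E$. Since $\Delta$ is finite, $N_0:=\ker(\rho)$ is open in $N$.

We will also use the following observation. Suppose that $a\in C_i^{\sep}$ has stabilizer $\Lambda\leqslant\Gamma_i$. The minimal polynomial of $a$ over $C_i$ stays irreducible over $K$ if and only if $N$ is transitive on its roots, that is if and only if $\Lambda N=\Gamma_i$.

\begin{lemma}\label{corr}
Let $K$ be a free $\fg$-field.
\begin{enumerate}
\item Let $K\subseteq L$ be a $\fg$-field extension and $\res:\Gamma(L)\to\Gamma(K)$ be the restriction map. Then $\rho_L=\rho_K\circ\res$. The image of $\res$ is closed and transitive, and it meets $N$ in $\res(N(L))$.
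\item Each closed transitive subgroup $\Gamma'\leqslant\Gamma$ equals $\Gamma(K')$ for a separable algebraic $\fg$-field extension $K\subseteq K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula in Item (1) is obtained by restricting the equality $\gamma\circ\iota_L=\iota_L\cdot g_\gamma$ to $K$. The remaining claims follow from \eqref{rho} and the compactness of $N(L)$.

For Item (2), let $C_i'$ be the fixed field of $\Gamma'\cap\Gamma_i$ in $C_i^{\sep}$. We have $(\Gamma'\cap\Gamma_i)N=\Gamma_i$, so $K\otimes_{C_i}C_i'$ is a field by the observation above. It is the compositum $KC_i'$, which is the fixed field $K'$ of $\Gamma'\cap N$ in $K^{\sep}$ and does not depend on $i$. By Lemma \ref{torsor}(2), $K'$ is a $\fg_i$-field extension of $K$ with constants $C_i'$. For $i\leqslant j$, the two resulting actions of $\fg_i$ on $K'=KC_j'$ agree on $K$ and are trivial on $C_j'\subseteq C_i'$, so they coincide. Thus $K'$ is a $\fg$-field, and $\Gamma(K')=\bigcup_i(\Gamma'\cap\Gamma_i)=\Gamma'$.
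\end{proof}

\section{Existentially closed actions and fields of constants}\label{secec}
In this section, we describe e.c.\ $\fg$-fields whether or not they form an elementary class. Descriptions by PAC fields and Frattini covers go back to \cite{Sjo,HK2} for finite groups. For related results about finite groups and finite group schemes, see \cite[Section 4]{HK}, \cite{Gog} and \cite[Section 8]{BK3}.

\begin{theorem}\label{ec}
A $\fg$-field $K$ is e.c.\ if and only if the following conditions hold.
\begin{enumerate}
\item $K$ is free.
\item Each $C_i$ is PAC.
\item If $p>0$, then the common kernel of the $D_\xi$ for $\xi\in\lie(\fg)$ is $K^p$.
\item $\Gamma(K)$ has no proper closed transitive subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $K$ is e.c. Item (1) follows from Lemma \ref{freeext}. Item (4) follows from Lemma \ref{corr}(2), since $K$ has no proper algebraic $\fg$-field extension.

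For Item (2), let $V$ be a geometrically integral variety over $C_i$. After shrinking it, we may assume that $V$ is smooth and affine. For $j\geqslant i$, let $V_j$ be the Weil restriction of $V$ from $C_i$ to $C_j$. It is smooth, affine and geometrically integral (see \cite[Section A.5]{CGP}): over the algebraic closure, it is a product of iterated affine space bundles over conjugates of $V$. Hence
$$R_j:=K\otimes_{C_j}C_j[V_j]$$
is a domain, and $\fg_j$ acts on it through $K$. For $j\leqslant j'$, the variety $V_{j'}$ is the Weil restriction of $V_j$. Adjunction gives a $C_j$-algebra map $C_j[V_j]\to C_j\otimes_{C_{j'}}C_{j'}[V_{j'}]$, and so a $\fg_j$-equivariant $K$-algebra map $R_j\to R_{j'}$. These maps form a directed system, whose limit is a domain and a $\fg$-ring over $K$. Let $L$ be its field of fractions. The map $C_i[V]\to R_i\to L$ is a point of $V(L^{\fg_i})$. Since $K$ is e.c., we get $V(C_i)\neq\emptyset$.

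For Item (3), suppose that all the $D_\xi$ vanish on $x\in K$, and fix $i$. By Lemma \ref{torsor}(3), we have $x\in K^p(c_1,\ldots,c_m)$ for some $c_1,\ldots,c_m\in C_i$, which we may take $p$-independent in $K$. Then
$$K\otimes_{C_i}C_i\big(c_1^{1/p},\ldots,c_m^{1/p}\big)=K\big(c_1^{1/p},\ldots,c_m^{1/p}\big)$$
is a $\fg_i$-field extension of $K$ in which $x$ is a $p$-th power. Since $i$ was arbitrary, the Compactness Theorem gives a $\fg$-field extension with the same property. Hence $x\in K^p$.

Conversely, assume Items (1)--(4) and let $K\subseteq L$ be a $\fg$-field extension. By Item (4) and Lemma \ref{corr}(1), the restriction $N(L)\to N(K)$ is onto, so $L\cap K^{\sep}=K$. Suppose that $p>0$, and consider a minimal $K$-linear relation among elements of $L^p$, with one coefficient equal to $1$. Applying $D_\xi$ gives a shorter relation, so each $D_\xi$ vanishes on all the coefficients. By Item (3), the coefficients belong to $K^p$. Thus $K$ and $L^p$ are linearly disjoint over $K^p$. In any characteristic, we conclude that $K\subseteq L$ is regular.

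By Lemma \ref{torsor}(2), we have $L^{\fg_i}\otimes_{C_i}K^{\alg}=L\otimes_KK^{\alg}$, so the extension $C_i\subseteq L^{\fg_i}$ is regular too. By Item (2) and \cite[Proposition 11.3.5]{FJ}, the field $C_i$ is e.c.\ in $L^{\fg_i}$. A basis of $K$ over $C_i$ is a basis of $L$ over $L^{\fg_i}$, and in this basis all the operations of $L_{\fg_i}$ are polynomial maps over $C_i$. Therefore $K$ is e.c.\ in $L$ in the language $L_{\fg_i}$. This holds for each $i$, so $K$ is e.c.\ in $L$.
\end{proof}

\section{Thin groups and Frattini covers}\label{secthin}
The aim of this section is to provide the group theory needed to decide when Item (4) of Theorem \ref{ec} is first-order. An \emph{$\ell'$-group} is a locally finite group without elements of order $\ell$. We identify $\Zz(\ell^\infty)$ with $\Qq_\ell/\Zz_\ell$ and set
$$\Pi_\ell:=\Zz(\ell^\infty)\rtimes\mu_{\ell-1},$$
where $\mu_{\ell-1}\leqslant\Zz_\ell^\times$ is the group of $(\ell-1)$-th roots of unity. The infinite subgroups of $\Pi_\ell$ are the groups $\Zz(\ell^\infty)\rtimes D$ with $D\leqslant\mu_{\ell-1}$.

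\begin{definition}\label{defthin}
A group $Q$ is \emph{thin} if it is locally finite and for each prime $\ell$ it has a normal $\ell'$-subgroup $O_\ell$ such that $Q/O_\ell$ is finite or embeds in $\Pi_\ell$.
\end{definition}
Subgroups of thin groups are clearly thin. All later proofs work directly with this definition. The next result serves only to justify the shorter description from the Introduction.

\begin{prop}\label{sylow}
A locally finite group $Q$ is thin if and only if for each prime $\ell$, every $\ell$-subgroup of $Q$ is finite or isomorphic to $\Zz(\ell^\infty)$.
\end{prop}
\begin{proof}
The condition is necessary, since $\ell$-subgroups of $Q$ embed in $Q/O_\ell$.

For the converse, recall that a \emph{Chernikov group} is a group with a finite index normal subgroup which is a finite product of Pr\"ufer groups. We use two theorems on locally finite groups with the minimal condition on $\ell$-subgroups for all $\ell$ (see \cite{Dix}). Such a group has a locally soluble subgroup of finite index (Belyaev \cite{Bel}). If it is locally soluble, then its quotient by the largest normal $\ell'$-subgroup is Chernikov (Kargapolov).

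Let $O_\ell$ be the largest normal $\ell'$-subgroup of $Q$. By these theorems, $\bar Q:=Q/O_\ell$ is Chernikov. It has no non-trivial normal $\ell'$-subgroup, so its divisible part $P$ is an $\ell$-group. Each $\ell$-subgroup of $\bar Q$ is countable, so it lifts isomorphically to $Q$: take the union of a chain of Sylow subgroups along a chain of finite subgroups whose images exhaust it. Hence, if $\bar Q$ is infinite, then $P\cong\Zz(\ell^\infty)$ and $[\bar Q:P]$ is prime to $\ell$. In this case $\bar Q=P\rtimes D$ for a finite $\ell'$-group $D$. The centralizer of $P$ in $D$ is normal in $\bar Q$, so it is trivial, and $D\leqslant\mu_{\ell-1}$.
\end{proof}

\begin{lemma}\label{finind}
A thin group $Q$ has finitely many subgroups of each finite index $n$.
\end{lemma}
\begin{proof}
The group $O:=\bigcap_{\ell\leqslant n}O_\ell$ has no elements of prime order at most $n$. So it acts trivially on any set of size $n$, and it is contained in each subgroup of index $n$. The group $Q/O$ embeds in a finite product of finite groups and groups $\Pi_\ell$. Hence it has the minimal condition on subgroups, and so it has a least subgroup of finite index.
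\end{proof}

For the rest of this section, $\Gamma$ is any topological group with an open normal profinite subgroup $N_0$, and $Q=\Gamma/N_0$. For $F\leqslant Q$, we denote the preimage of $F$ by $\Gamma_F$. We say that $\Gamma\to Q$ is a \emph{Frattini cover} if no proper closed subgroup of $\Gamma$ maps onto $Q$. Item (2) below is the usual Frattini argument; a pronilpotency statement plays a similar role in \cite{BK1}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A homomorphism $B\to Q$ of abstract groups lifts to $\Gamma$, provided that its restriction to each finitely generated subgroup does.
\item If $\Gamma\to Q$ is a Frattini cover, then $N_0=\prod_\ell P_\ell$ is the direct product of its Sylow subgroups.
\end{enumerate}
\end{lemma}
\begin{proof}
The set-theoretic lifts $s:B\to\Gamma$ form a compact space, namely a product of cosets of $N_0$, and each condition $s(xy)=s(x)s(y)$ is closed. This gives Item (1). For Item (2), the normalizer of a Sylow subgroup of $N_0$ is closed, and it maps onto $Q$ by the conjugacy of Sylow subgroups. So it equals $\Gamma$.
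\end{proof}

It is essential in the next result that $m(Q,\ell)$ and $F(Q,\ell)$ do not depend on the cover.

\begin{prop}\label{uniform}
Let $Q$ be thin and $\ell$ be a prime. There are a number $m(Q,\ell)$ and a finite subgroup $F(Q,\ell)\leqslant Q$ such that every Frattini cover $\Gamma\to Q$ has the following properties.
\begin{enumerate}
\item $P_\ell$ is topologically generated by $m(Q,\ell)$ elements.
\item If $F\leqslant Q$ is finite and contains $F(Q,\ell)$, then each closed subgroup $\Lambda\leqslant\Gamma_F$ mapping onto $F$ contains $P_\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $W:=\Phi(P_\ell)\times\prod_{q\neq\ell}P_q$, where $\Phi$ denotes the Frattini subgroup. Then $\Gamma/W\to Q$ is a Frattini cover, and both statements for $\Gamma/W$ imply the statements for $\Gamma$. For Item (1), this is the Burnside basis theorem. For Item (2), note that $\Lambda\cap N_0$ is the product of its Sylow subgroups, so $(\Lambda\cap N_0)W=N_0$ gives $(\Lambda\cap P_\ell)\Phi(P_\ell)=P_\ell$. We can therefore assume that $M:=N_0=P_\ell$ is Abelian of exponent dividing $\ell$.

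Let $O:=O_\ell$. For $r=1,2$, we have $H^r(O,M)=0$ (cohomology of the abstract group $O$). Indeed, a cocycle is a coboundary on each finite subgroup of $O$, and the space of $(r-1)$-cochains is compact. Hence $M$ has a complement $\widetilde O$ in $\Gamma_O$, and all such complements are conjugate under $M$. So the normalizer of $\widetilde O$ in $\Gamma$ maps onto $Q$. It is closed, since it meets $M$ in $M^O$. Thus $\widetilde O$ is normal in $\Gamma$, and
$$\bar\Gamma:=\Gamma/\widetilde O\longrightarrow Q/O$$
is a Frattini cover with kernel $M$.

\smallskip\noindent
\emph{Case 1: $Q/O$ is finite, of order $c$.} The group $\bar\Gamma$ is topologically generated by $c$ elements, so its open subgroup $M$ is generated by $m(Q,\ell):=c^2$ elements. Let $F(Q,\ell)$ be a finite subgroup of $Q$ mapping onto $Q/O$. If $\Lambda$ is as in Item (2), then $\Lambda$ maps onto $Q/O$, and hence onto $\bar\Gamma$. So $[\Gamma_F:\Lambda]$ divides $|\widetilde O\cap\Gamma_F|$, which is prime to $\ell$. This index also equals $[M:\Lambda\cap M]$, which is a power of $\ell$. Hence $M\leqslant\Lambda$.

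\smallskip\noindent
\emph{Case 2: $Q/O=(\Qq_\ell/\Zz_\ell)\rtimes D$, where $D\leqslant\mu_{\ell-1}$.} The profinite group $\ell^{-n}\Zz_\ell\rtimes D$ has $\ell$-cohomological dimension one, since its Sylow $\ell$-subgroup is isomorphic to $\Zz_\ell$. By \cite[I.3.4, Proposition 16]{Ser}, its natural map to $Q/O$ lifts to $\bar\Gamma$. The lift takes $\Zz_\ell$ into $M$, so it is trivial on $\ell\Zz_\ell$. By Lemma \ref{basic}(1), the natural map from
$$B:=(\Qq_\ell/\ell\Zz_\ell)\rtimes D$$
onto $Q/O$ lifts to $\bar\Gamma$. The image of $B$ meets $M$ in the image of $\Zz_\ell/\ell\Zz_\ell$. So it is closed, and it equals $\bar\Gamma$. Hence either $M=1$, or $|M|=\ell$ and $\bar\Gamma\cong B$ over $Q/O$. We set $m(Q,\ell):=1$, and we take a subgroup of order $\ell$ as $F(Q,\ell)$. If $x\in\Lambda$ lies over a generator of $F(Q,\ell)$, then $x^\ell\in M$, and a computation in $B$ shows that $x^\ell$ generates $M$.
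\end{proof}

We now prove a converse. It is related to the study of the action of a finite group on its Frattini module in \cite{GS}.

\begin{prop}\label{converse}
Let $Q$ be locally finite and $\Gamma\to Q$ be a Frattini cover. If $N_0$ is small and $\Gamma_F$ is a projective profinite group for each finite $F\leqslant Q$, then $Q$ is thin.
\end{prop}
\begin{proof}
Fix $\ell$ and put $P:=P_\ell$. Since $N_0$ is small, $P$ has finite rank $m$. We work in the quotient of $\Gamma$ by $\prod_{q\neq\ell}P_q$. For a finite $\ell$-subgroup $S\leqslant Q$, the preimage $\widetilde S$ of $S$ in this quotient is isomorphic to a Sylow subgroup of $\Gamma_S$. So it is a free pro-$\ell$ group \cite[Propositions 22.4.7 and 22.7.6]{FJ}, and Schreier's formula gives
\begin{equation}\label{schreier}
m-1=|S|\big(\mathrm{rank}(\widetilde S)-1\big).
\end{equation}
The group $Q$ acts on the finite group $P/\Phi(P)$. If the kernel of this action is an $\ell'$-group, we take it as $O_\ell$. Otherwise, this kernel contains a subgroup $S$ of order $\ell$, and $m\geqslant1$ by \eqref{schreier}. The group $\widetilde S/\Phi(P)$ is Abelian, being a central extension of a cyclic group. It contains $P/\Phi(P)$, so $\mathrm{rank}(\widetilde S)\geqslant m$. Now \eqref{schreier} gives $m-1\geqslant\ell(m-1)$, so $m=1$. Using \eqref{schreier} again, we get $\widetilde S\cong\Zz_\ell$ for every finite $\ell$-subgroup $S\leqslant Q$. In particular, all such $S$ are cyclic.

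The action of $Q$ on $P\cong\Zz_\ell$ is a homomorphism $Q\to\Zz_\ell^\times$ which is trivial on $\ell$-elements, so its image lies in $\mu_{\ell-1}$. Let $Q_0$ be its kernel. Let $F\leqslant Q_0$ be finite and $S$ be a Sylow $\ell$-subgroup of $F$. A lift of an element of $F$ normalizing $S$ acts on $\widetilde S\cong\Zz_\ell$ and fixes the open subgroup $P$ pointwise, so it centralizes $\widetilde S$. By Burnside's transfer theorem, $F$ has a normal $\ell$-complement.

Therefore, the elements of $Q_0$ of order prime to $\ell$ form a subgroup $O$, which is normal in $Q$, and $Q_0/O$ is a locally cyclic $\ell$-group. If it is finite, then so is $Q/O$. Otherwise, $Q/O\cong\Zz(\ell^\infty)\rtimes D$, where $D$ is cyclic of order dividing $\ell-1$. This group maps to $\Pi_\ell$ with kernel contained in $D$, which finishes the proof.
\end{proof}

\section{Model companion and simplicity}\label{secmc}
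We return to $\fg$-fields. The following lemma links the previous two sections.

\begin{lemma}\label{link}
Let $K$ be an e.c.\ $\fg$-field and $Q:=\rho(\Gamma)$. Then $Q$ is a minimal transitive subgroup of $E$, the map $\rho:\Gamma\to Q$ is a Frattini cover, and $\Gamma_F$ is projective for each finite $F\leqslant Q$.
\end{lemma}
\begin{proof}
By Theorem \ref{ec}(4), the only closed subgroup of $\Gamma$ with a transitive image in $E$ is $\Gamma$ itself. This gives the first two statements. The group $\Gamma_F$ is a closed subgroup of some $\Gamma_i$, and the absolute Galois group of a PAC field is projective \cite[Theorem 11.6.2]{FJ}.
\end{proof}

We deal with the necessary conditions first. The counting argument below is taken from \cite[Section 3]{BK2}.

\begin{prop}\label{necessary}
Let $K$ be a $\fg$-field all of whose elementary extensions are e.c. Then $\lie(\fg)$ is finite-dimensional and $\rho(\Gamma(K))$ is thin.
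\end{prop}
\begin{proof}
Suppose that $\lie(\fg)$ is infinite-dimensional. By Lemma \ref{torsor}(3), $[K:K^p]$ is infinite, so $C_iK^p\neq K^p$ for each $i$. Hence the partial type saying that $x$ is not a $p$-th power and that $D_\xi(x)=0$ for all $\xi$ is finitely satisfiable in $K$. An elementary extension realizing it contradicts Theorem \ref{ec}(3).

Let $\kappa:=|G|+\aleph_0$ and let $L$ be any e.c.\ $\fg$-field. A set of representatives of $\Gamma(L)/N(L)$ generates a subgroup of size at most $\kappa$, which is dense by Theorem \ref{ec}(4). So the open subgroup $N(L)$ has a dense subset of size at most $\kappa$, and thus at most $2^\kappa$ open subgroups. If $K$ had infinitely many separable extensions of some degree, then by compactness an elementary extension of $K$ would have more than $2^\kappa$ of them. Therefore $N(K)$ is small, and so is its open subgroup $N_0$. We conclude by Lemma \ref{link} and Proposition \ref{converse}.
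\end{proof}

\begin{lemma}\label{mintrans}
Let $Q\leqslant E$ be minimal transitive and $Q_i:=Q\cap E_i$. For all sufficiently large $i$, no proper subgroup $Q'<Q_i$ satisfies $Q'\Delta=E_i$.
\end{lemma}
\begin{proof}
A subgroup $Q'\leqslant Q_i$ with $Q'\Delta=E_i$ is proper if and only if it does not contain $Q\cap\Delta$. Let $\mathcal S_i$ be the finite set of such proper subgroups. For $i\leqslant j$, intersecting with $E_i$ maps $\mathcal S_j$ to $\mathcal S_i$. If all the $\mathcal S_i$ were non-empty, there would be a compatible family, and its union would be a proper transitive subgroup of $Q$. So some $\mathcal S_i$ is empty, and then $\mathcal S_j$ is empty for all $j\geqslant i$.
\end{proof}

\begin{prop}\label{bounds}
Assume that all minimal transitive subgroups of $E$ are thin. For each $n\geqslant2$, there are a number $s(n)$ and an index $i(n)\in I$ such that for every e.c.\ $\fg$-field $K$:
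\begin{enumerate}
\item $N$ has at most $s(n)$ open subgroups of index $n$;
\item $\Gamma_{i(n)}$ has no open subgroup $\Lambda$ of index $n$ with $\Lambda N=\Gamma_{i(n)}$.
\end{enumerate}
The choice of $s(n)$ and $i(n)$ depends only on $n$ and on the groups $\Delta\leqslant E_i\leqslant E$.
\end{prop}
\begin{proof}
The group $E$ has a thin subgroup of finite index. By Lemma \ref{finind}, $E$ has finitely many subgroups of index at most $|\Delta|$, so there are finitely many minimal transitive subgroups. By Lemma \ref{link}, $Q:=\rho(\Gamma)$ is one of them, and Proposition \ref{uniform} applies to $\Gamma\to Q$.

An open subgroup of index $n$ in $N$ contains $\prod_{\ell>n}P_\ell$. The quotient of $N$ by this product is topologically generated by $|\Delta|+\sum_{\ell\leqslant n}m(Q,\ell)$ elements. This gives the bound $s(n)$.

Fix a prime $\ell$ dividing $n$. Choose $i=i(n)$ such that for each minimal transitive $Q$, the group $Q_i$ contains $F(Q,\ell)$ and satisfies the conclusion of Lemma \ref{mintrans}. Suppose that $\Lambda$ is as in Item (2). Then $\rho(\Lambda)\Delta=E_i$, so $\rho(\Lambda)=Q_i$ and $n=[N_0:\Lambda\cap N_0]$. By Proposition \ref{uniform}(2), $\Lambda$ contains $P_\ell$. So $n$ is prime to $\ell$, a contradiction.
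\end{proof}

Assume now that $\lie(\fg)$ has a finite basis $\xi_1,\ldots,\xi_r$ and that all minimal transitive subgroups of $E$ are thin. We consider the following conditions on a $\fg$-field $K$.

\medskip\noindent
\textbf{Galois axioms for $\fg$-DCF}
\begin{enumerate}
\item[(A1)] $K$ is free and each $C_i$ is PAC.
\item[(A2)] If $p>0$ and $D_{\xi_1}(x)=\ldots=D_{\xi_r}(x)=0$, then $x$ is a $p$-th power.
\item[(A3)] For each $n\geqslant2$, $K$ has at most $s(n)$ extensions of degree $n$ in $K^{\sep}$.
\item[(A4)] For each $n\geqslant2$, every separable polynomial of degree $n$ over $C_{i(n)}$ is reducible over $K$.
\end{enumerate}
These conditions are first-order, since the subfields $C_i$ are definable, being PAC is elementary, and extensions of a given degree are uniformly interpretable.

\begin{theorem}\label{main}
Let $\fg$ be a locally finite group scheme over $\ka$ such that $\Delta$ is finite. The following are equivalent.
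\begin{enumerate}
\item The theory of $\fg$-fields has a model companion $\fg$-$\mathrm{DCF}$.
\item $\lie(\fg)$ is finite-dimensional and each minimal transitive subgroup of $G\rtimes\Delta$ is thin.
\end{enumerate}
If these conditions hold, then $\fg$-$\mathrm{DCF}$ is axiomatized by {\rm(A1)--(A4)} and it is simple.
\end{theorem}
\begin{proof}
Assume Item (1), and let $Q\leqslant E$ be minimal transitive. By Lemma \ref{freeext}, there is a free $\fg$-field $K$ which is purely transcendental over $\ka$. Then $\rho(N)=\Delta$, so $\rho(\Gamma)=E$. By Lemma \ref{corr}(2), there is a $\fg$-field $K'\supseteq K$ with $\Gamma(K')=\rho^{-1}(Q)$. Let $L\supseteq K'$ be e.c. By Lemma \ref{corr}(1), $\rho_L(\Gamma(L))$ is transitive and contained in $Q$, so it equals $Q$. Proposition \ref{necessary} applied to $L$ gives Item (2).

Assume Item (2). By Theorem \ref{ec}, Proposition \ref{bounds} and the observation before Lemma \ref{corr}, each e.c.\ $\fg$-field satisfies (A1)--(A4). Conversely, let $K$ satisfy these axioms. We only have to check Theorem \ref{ec}(4). Suppose that $\Gamma'<\Gamma$ is proper, closed and transitive. By (A3), $N_0$ is small, so its open characteristic subgroups $U$ form a basis of neighbourhoods of the identity. They are normal in $\Gamma$. Since $\Gamma'$ is closed, we have $\Gamma'U\neq\Gamma$ for one of them. Replacing $\Gamma'$ with $\Gamma'U$, we may assume that $\Gamma'$ is open. Then
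$$n:=[\Gamma:\Gamma']=[N:N\cap\Gamma']$$
is finite and $n\geqslant2$. The subgroup $\Lambda:=\Gamma'\cap\Gamma_{i(n)}$ satisfies $\Lambda N=\Gamma_{i(n)}$ and has index $n$ in $\Gamma_{i(n)}$. The minimal polynomial of a primitive element of its fixed field in $C_{i(n)}^{\sep}$ contradicts (A4). Hence $K$ is e.c.

It remains to show simplicity. Let $K$ be a model of $\fg$-DCF. Each $\Gamma_i$ is small, since it has the small open subgroup $N$. So $C_i$ is a bounded PAC field, and such fields have simple theories \cite{CP}. After choosing a basis of $K$ over $C_i$, the $L_{\fg_i}$-reduct of $K$ is interpretable with parameters in the field $C_i$, so it is simple. Each $L_\fg$-formula is equivalent to a formula of one of these reducts. Therefore no formula has the tree property.
\end{proof}

\begin{example}
We list some special cases of Theorem \ref{main}.
\begin{enumerate}
\item For a finite $\fg$, we recover \cite[Theorems 3.6 and 4.12]{HK}. For the union of the Frobenius kernels of a formal group, we recover the existence result of \cite{HK1}. For a constant torsion Abelian group, we recover the criterion from \cite[Theorem 1.1]{BK1}.
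\item If $\ka$ is separably closed, then $\fg$-DCF exists if and only if $\lie(\fg)$ is finite-dimensional and $G$ is thin. For example, let $p>0$ and let $\fg=A[p^\infty]$ for an Abelian variety $A$ over $\ka$. Then $\fg$-DCF exists if and only if the $p$-rank of $A$ is at most one.
\item Let $\Zz/2\Zz$ act on Abelian groups by inversion. The model companion exists for the constant group $\big(\bigoplus_{\ell>2}\Zz(\ell^\infty)\big)\rtimes\Zz/2\Zz$, and it does not exist for $\Zz(2^\infty)\rtimes\Zz/2\Zz$.
\end{enumerate}
\end{example}

\section{Actions of arbitrary groups}\label{secgroups}
From now on, $G$ is an arbitrary group. We treat two base theories together, so $T$ denotes one of the following:
\begin{itemize}
\item the theory of fields containing $\ka$, with constants for the elements of $\ka$;
\item the theory $\SF_{p,e}$ of fields of characteristic $p>0$ with a named $p$-basis $b=(b_1,\ldots,b_e)$, $e\geqslant1$, and the corresponding $\lambda$-functions (see \cite[Section 5]{HK}).
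\end{itemize}
Let $T_G$ be the theory of actions of $G$ by automorphisms on models of $T$, and let $T_G^{\mc}$ be its model companion, if it exists. The $\lambda$-functions are existentially definable in the field from $b$, so they may be ignored when testing existential closedness.

\subsection{Passing to subgroups}
We call a field extension $K\subseteq L$ \emph{admissible} if it is regular and, for $p>0$, we have $L=KL^p$. An admissible extension of a model of $T$ is again a model of $T$. The next lemma is a variant of an observation of Hrushovski \cite[Proposition 2.2]{BK1}.

\begin{lemma}\label{induce}
Let $K$ be an e.c.\ model of $T_G$, $H\leqslant G$, and $K\subseteq L$ be an $H$-field extension. Then $K$ is e.c.\ in $L$ as an $H$-field in each of the following cases:
\begin{enumerate}
\item $K\subseteq L$ is admissible;
\item $K\subseteq L$ is regular and $L$ is separable algebraic over $K(t)$, where $t$ is transcendental over $K$ and fixed by $H$.
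\end{enumerate}
\end{lemma}
\begin{proof}
For Item (1), take the tensor product over $K$ of the twists of $L$ by a set of representatives of $G/H$. Its field of fractions $L'$ is a regular $G$-field extension of $K$ containing $L$ as an $H$-subfield (see \cite[Proposition 2.2]{BK1} or \cite[Lemma 2.2]{Yan}). Since $L'$ is generated by admissible extensions of $K$, it is admissible. So $L'$ is a model of $T_G$, and $K$ is e.c.\ in $L'$.

For Item (2), there is nothing more to do if $p=0$. If $p>0$, we apply Item (1) to the $H$-field $L(t^{1/p^\infty})=L\otimes_{K(t)}K(t^{1/p^\infty})$, which is admissible over $K$.
\end{proof}

The case of $G=\Qq$ acting on pure fields in the next result is due to Medvedev \cite{Med}.

\begin{prop}\label{locfree}
Suppose that $G$ is locally free and that $T_H^{\mc}$ exists for each finitely generated $H\leqslant G$. Then the union of these theories is a model companion of $T_G$.
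\end{prop}
\begin{proof}
A model of the union is e.c., since each formula involves finitely many elements of $G$. Conversely, let $K$ be an e.c.\ model of $T_G$. The action of any free subgroup of $G$ extends to $K^{\sep}$. By the compactness argument from Lemma \ref{basic}(1), the action of $G$ extends to $K^{\sep}$. So $K$ is separably closed.

Let $L\supseteq K$ be a model of $T_H$. If $T=\SF_{p,e}$, then $K\subseteq L$ is admissible. For the other theory $T$, the field $K$ is also perfect, and the extension becomes admissible after replacing $L$ with its perfect closure. By Lemma \ref{induce}, $K$ is e.c.\ in $L$. Hence $K$ is a model of $T_H^{\mc}$.
\end{proof}

\subsection{A homological obstruction}
Let $H=\langle s_1,\ldots,s_n\rangle$ be an \emph{infinite} finitely generated subgroup of $G$. For a prime $\ell$, let $R:=\Ff_\ell[H]$ and let $\omega=\sum_i(s_i-1)R$ be the augmentation ideal. We consider the row $d:=(s_1-1,\ldots,s_n-1)$ and the right $R$-module of columns
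$$Z:=\{z\in R^n\mid dz=0\},$$
so $\omega\cong R^n/Z$ as a right module. For $Y\subseteq Z$, let $Y^\perp$ be the left module of those rows $r\in R^n$ which satisfy $rz=0$ for all $z\in Y$. Clearly, $d\in Y^\perp$.

Like Hrushovski's argument for $\Zz^2$ (see \cite{Kik}) and its extension in \cite{Yan}, the proof below uses an Abelian cover with a prescribed action, which is impossible for special parameters and possible for their limit. Here the cover is built from the module $Z$, so no particular relation in $H$ is needed.

\begin{prop}\label{key}
Assume that $T_G^{\mc}$ exists. Then $d\in\omega Y^\perp$ in each of the following cases:
\begin{enumerate}
\item $\ell=p$ and $Y=Z$;
\item $\ell\neq p$ and $Y$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
We fix an e.c.\ model $K$ of $T_G$ which contains all roots of unity as $G$-invariant elements, and which has elements $a_1,a_2,\ldots$ whose translates $g(a_j)$, for $g\in G$ and $j\geqslant 1$, are algebraically independent. To get one, let $G$ permute the variables of a rational function field over $\ka^{\alg}$ and pass to an e.c.\ extension. For $\SF_{p,e}$, start from $\Ff_p^{\alg}$ instead, and take the perfect closure and adjoin the variables $b$ before the last step. Since $T_G^{\mc}$ exists, all ultrapowers of $K$ are e.c.

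Suppose that $d\notin\omega Y^\perp$. Choose an $\Ff_\ell$-hyperplane $J$ of $Y^\perp$ which contains $\omega Y^\perp$ and does not contain $d$. Then $J$ is a left submodule. Let $m:=1$ in Case (1) and $m:=|Y|$ in Case (2), and set
$$M':=R^n/J\oplus R^m,\qquad M:=R^n/Y^\perp\oplus R^m.$$
The kernel of the projection $\pi:M'\to M$ is $\Ff_\ell\varepsilon$, where $\varepsilon\neq0$ is the class of $d$, and $H$ fixes $\varepsilon$. The classes $u_1,\ldots,u_n\in M'$ of the standard basis of $R^n$ satisfy
\begin{equation}\label{eps}
\sum_i(s_i-1)u_i=\varepsilon.
\end{equation}

\smallskip\noindent
\emph{Case (1).} Let $\varphi(a,c_1,\ldots,c_n)$ be the existential formula saying that there are $t,x,y_1,\ldots,y_n$ such that $t$ is fixed by $s_1,\ldots,s_n$ and
$$x^p-x=ta,\qquad y_i^p-y_i=tc_i\quad(i\leqslant n),\qquad\sum_i\big(s_i(y_i)-y_i\big)=1.$$
Put $a:=a_1$. For each $z\in Z$, the formula $\varphi(a,z_1a,\ldots,z_na)$ fails in $K$. Indeed, the Artin--Schreier equations give $y_i-z_ix\in\Ff_p$, so $\sum_i(s_i-1)y_i=(dz)x=0$.

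By B.~H.~Neumann's lemma \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index. So there is an ultrafilter $\mathcal U$ on the additive group $Z$ containing no such coset. Let $K^*:=K^Z/\mathcal U$, and let $c_i\in K^*$ be the class of the function $z\mapsto z_ia$. By \L o\'s's theorem, $\varphi(a,c_1,\ldots,c_n)$ fails in $K^*$.

We compute the $R$-submodule of $K^*$ generated by $c_1,\ldots,c_n,a$. For a row $r\in R^n$ and $r_0\in R$, we have
$$\sum_ir_ic_i+r_0a=0\quad\Longleftrightarrow\quad\{z\in Z\mid rz+r_0=0\}\in\mathcal U.$$
If $r\notin Z^\perp$, then $rZ$ is a non-zero right ideal of $R$, which is infinite because $H$ is infinite. The set on the right is then empty or a coset of a subgroup of infinite index. So the relation holds exactly when $r\in Z^\perp$ and $r_0=0$. We can therefore identify this submodule with $M$, in such a way that $\pi(u_i)=c_i$.

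Let $t$ be a new variable fixed by $H$. Let $L$ be the $K^*(t)$-algebra with generators $X_v$, for $v\in M'$, and relations
$$X_{v+w}=X_v+X_w,\qquad X_\varepsilon=1,\qquad X_v^p-X_v=t\pi(v).$$
The rule $h(X_v):=X_{hv}$ extends the action of $H$ to $L$. If $\{\varepsilon\}\cup\{v_\alpha\}$ is an $\Ff_p$-basis of $M'$, then
$$L=K^*(t)[X_{v_\alpha}]_\alpha\big/\big(X_{v_\alpha}^p-X_{v_\alpha}-t\pi(v_\alpha)\big)_\alpha.$$
A non-trivial $\Ff_p$-linear combination of the $t\pi(v_\alpha)$ has a simple pole at infinity, so it is not of the form $f^p-f$ with $f\in(K^*)^{\alg}(t)$. By Artin--Schreier theory, $L\otimes_{K^*}(K^*)^{\alg}$ is a field. Thus $L$ is a field as in Lemma \ref{induce}(2). By \eqref{eps}, the elements $y_i:=X_{u_i}$ and $x:=X_v$, where $\pi(v)=a$, witness $\varphi(a,c_1,\ldots,c_n)$ in $L$. So this formula holds in $K^*$, a contradiction.

\smallskip\noindent
\emph{Case (2).} The augmentation ideal of $\Zz[H]$ is a free Abelian group which reduces to $\omega$ modulo $\ell$. So the elements of $Y$ lift to columns $z^1,\ldots,z^m\in\Zz[H]^n$ such that $dz^j=0$ in $\Zz[H]$. We denote the action of $\Zz[H]$ on multiplicative groups by $*$, and we fix a primitive $\ell$-th root of unity $\zeta\in K$. Let $\psi(a_1,\ldots,a_m,c_1,\ldots,c_m)$ say that there are $t\notin\{c_1,\ldots,c_m\}$ fixed by $s_1,\ldots,s_n$ and non-zero $x_1,\ldots,x_m,y_1,\ldots,y_n$ such that
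$$x_j^\ell=t-a_j,\qquad y_i^\ell=\prod_jz_i^j*(t-c_j),\qquad\prod_i\frac{s_i(y_i)}{y_i}=\zeta.$$
For each $h\in H$, the formula $\psi(\bar a,h(\bar a))$ fails in $K$. Indeed, $y_i$ would differ from $\prod_jz^j_i*h(x_j)$ by a root of unity, so the last product would be $\prod_j(dz^j)*h(x_j)=1$.

Let $K^*$ be the ultrapower of $K$ by a non-principal ultrafilter on $H$, and let $c_j$ be the class of the function $h\mapsto h(a_j)$. Then $\psi(\bar a,\bar c)$ fails in $K^*$, and the elements $h(a_j),h(c_j)$, for $h\in H$ and $j\leqslant m$, are pairwise distinct. Let $t$ be a new variable fixed by $H$. The elements $t-a_j$ and $t-c_j$ freely generate a $\Zz[H]$-submodule $P\leqslant K^*(t)^\times$, and $P/P^\ell$ embeds in the multiplicative group of $(K^*)^{\alg}(t)$ modulo $\ell$-th powers. Put $f_i:=\prod_jz_i^j*(t-c_j)$. The submodule of $P/P^\ell$ generated by the $f_i$ and the $t-a_j$ can be identified with $M$, in such a way that $\pi(u_i)=f_iP^\ell$.

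Consider the $H$-module
$$B:=\{(f,v)\in P\times M'\mid fP^\ell=\pi(v)\}.$$
Let $L$ be the $K^*(t)$-algebra with generators $X_\beta$, for $\beta\in B$, and relations
$$X_{\beta\beta'}=X_\beta X_{\beta'},\qquad X_{(f^\ell,\,q\varepsilon)}=\zeta^qf\quad(f\in P,\ q\in\Ff_\ell).$$
The rule $h(X_\beta):=X_{h\beta}$ extends the action of $H$ to $L$, and we have $X_{(f,v)}^\ell=f$. The pairs $(f^\ell,q\varepsilon)$ form the kernel of the epimorphism $B\to M$. Hence $L$ is obtained from $K^*(t)$ by formally adjoining $\ell$-th roots of elements of $P$ representing a basis of $M$. By Kummer theory, $L$ is a field as in Lemma \ref{induce}(2), and it contains $\ell$-th roots $x_j$ of the $t-a_j$. For $y_i:=X_{(f_i,u_i)}$, equation \eqref{eps} and $dz^j=0$ give $\prod_is_i(y_i)/y_i=X_{(1,\varepsilon)}=\zeta$. So $\psi(\bar a,\bar c)$ holds in $L$ and hence in $K^*$, a contradiction.
\end{proof}

We use the Stallings--Swan theorem in the following form \cite[Theorem A]{Swa}: a torsion-free group of cohomological dimension at most one over some non-zero ring is free.

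\begin{theorem}\label{obstruction}
Assume that $T_G^{\mc}$ exists and that $G$ is not locally finite. Then $G$ is torsion-free and its finitely presented subgroups are free. If $p>0$, then $G$ is locally free.
\end{theorem}
\begin{proof}
Let $H$ be as above. If $d\in\omega Y^\perp$, then $d=\sum_i(s_i-1)A_i$ for some $A_i\in Y^\perp$. The matrix $A$ with rows $A_i$ satisfies $dA=d$ and $AY=0$. Therefore
$$1-A:R^n\longrightarrow Z$$
is a homomorphism of right modules which is the identity on $Y$. By Proposition \ref{key}, such a homomorphism exists for each prime $\ell$ and each finite $Y\subseteq Z$. By Villamayor's criterion \cite[Theorem 4.23]{Lam}, this means that $\omega\cong R^n/Z$ is flat. If $H$ had a subgroup $S$ of order $\ell$, then $0\to\omega\to R\to\Ff_\ell\to0$ would be a flat resolution over $\Ff_\ell[S]$, which is impossible since $H_2(S,\Ff_\ell)\neq0$. So $H$ is torsion-free. As $G$ is the union of its infinite finitely generated subgroups, $G$ is torsion-free.

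If $p>0$, we take $\ell=p$ and $Y=Z$. If $H$ is finitely presented, then $Z$ is finitely generated, and we take a finite generating set as $Y$. In both cases, $1-A$ is a retraction onto $Z$. So $\omega$ is projective, and $H$ has cohomological dimension at most one over $\Ff_\ell$. Hence $H$ is free.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{groups}
Let $T$ be the theory of fields containing $\ka$. If $G$ is locally free or thin, then $T_G^{\mc}$ exists. The converse holds if $p>0$. It also holds for $p=0$, provided that $G$ has a non-trivial element of finite order or is a directed union of finitely presented subgroups.
\end{theorem}
\begin{proof}
For a locally finite $G$, both directions follow from Theorem \ref{main} applied to the constant group scheme, for which $\lie(\fg)=0$ and $\Delta=1$. For a free group of rank $n$, the model companion is the theory $\mathrm{ACFA}_n$ (see \cite[Theorem 16]{Sjo}) together with the diagram of $\ka$. So Proposition \ref{locfree} covers all locally free groups. The rest follows from Theorem \ref{obstruction}.
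\end{proof}

\begin{cor}\label{tcf}
The theory $G$-$\mathrm{TCF}$ exists if and only if $G$ is locally free or thin. In particular:
\begin{enumerate}
\item for a finitely generated $G$, it exists if and only if $G$ is finite or free;
\item if it exists for $G$, then it exists for each subgroup of $G$;
\item for an Abelian $G$, it exists if and only if $G$ embeds in $\Qq$, or $G$ is torsion and each primary part of $G$ is finite or Pr\"ufer.
\end{enumerate}
\end{cor}
\begin{proof}
If $G$-TCF exists, then the e.c.\ $G$-fields of characteristic $2$ form an elementary class, and Theorem \ref{groups} applies with $\ka=\Ff_2$. Conversely, the axioms found over the prime fields do not depend on the characteristic. For a locally free $G$, they are unions of theories $\mathrm{ACFA}_n$. For a thin $G$, Axiom (A2) says that the field is perfect, and $s(n)$ and $i(n)$ depend only on $G$ and $n$.
\end{proof}

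\section{Actions on fields with a finite $p$-basis}\label{secimp}
In this section, $T=\SF_{p,e}$ with $e\geqslant1$. The theory $T_G^{\mc}$ is known to exist for $G=\Zz$ by a theorem of Chatzidakis \cite{Cha}, and for a finite $G$ by \cite[Theorem 5.6]{HK}. In contrast with the case of pure fields, it does not exist for two automorphisms with no relations between them.

\begin{prop}\label{ftwo}
If $G$ has a free subgroup of rank two, then $T_G^{\mc}$ does not exist.
\end{prop}
\begin{proof}
Let $\sigma,\tau$ freely generate $H\leqslant G$, let $K$ be an e.c.\ model of $T_G$, and put $K_\infty:=\bigcap_nK^{p^n}$. We claim that $K_\infty$ is defined by the formula
$$\theta(c):\qquad\exists z\ \big(\sigma(z)=z^p\ \wedge\ \tau(z)=z+c\big).$$
If $\sigma(z)=z^p$, then $z=\sigma^{-n}(z)^{p^n}$ for all $n$. So $z\in K_\infty$, and $\tau(z)-z\in K_\infty$. Conversely, let $c\in K_\infty$ and let $z$ be a new variable. The extension $K\subseteq K(z^{1/p^\infty})$ is admissible, and the formulas
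$$\sigma\big(z^{1/p^n}\big)=z^{1/p^{n-1}},\qquad\tau\big(z^{1/p^n}\big)=z^{1/p^n}+c^{1/p^n}$$
extend $\sigma$ and $\tau$ to its automorphisms. By Lemma \ref{induce}(1), $\theta(c)$ holds in $K$, which proves the claim.

None of the elements $b_1^{p^n}$ satisfies $\theta$. Hence the class of this sequence in a non-principal ultrapower $K^*$ does not satisfy $\theta$, although it belongs to $(K^*)_\infty$. So $K^*$ is not e.c.
\end{proof}

For a locally finite $G$, we use the translation from \cite[Section 5]{HK}. Let $\fg:=\alpha_p^e\times G$ over $\Ff_p$, where $\alpha_p$ is the Frobenius kernel of the additive group. A $\fg$-field is a $G$-field with derivations $D_1,\ldots,D_e$ which commute with each other and with $G$, and whose $p$-th iterates vanish. These derivations come from a basis of $\lie(\fg)$. Each model of $T_G$ is a $\fg$-field with $D_i:=\partial/\partial b_i$, and these derivations are given by terms in $b$ and the $\lambda$-functions.

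\begin{lemma}\label{translate}
For a locally finite $G$, the e.c.\ models of $T_G$ are exactly the e.c.\ $\fg$-fields with a named $G$-invariant tuple $b$ such that $D_i(b_j)=\delta_{ij}$.
\end{lemma}
\begin{proof}
Let $K$ be an e.c.\ $\fg$-field with such a tuple. By Theorem \ref{ec}(3) and Lemma \ref{torsor}(3), we have $[K:K^p]=p^e$. The equations $D_i(b_j)=\delta_{ij}$ show that $b$ is $p$-independent. So $b$ is a $p$-basis, $D_i=\partial/\partial b_i$, and $K$ is a model of $T_G$. It is an e.c.\ model, because extensions of models of $T_G$ are $\fg$-field extensions.

Conversely, let $K$ be an e.c.\ model of $T_G$ and let $K\subseteq L$ be a $\fg$-field extension. We may assume that $L$ is an e.c.\ $\fg$-field. Then $L$ is a model of $T_G$ by the previous paragraph, so $K$ is e.c.\ in $L$.
\end{proof}

\begin{theorem}\label{imperfect}
Let $e\geqslant1$. The theory $(\SF_{p,e})_G$ has a model companion if and only if $G$ embeds in $(\Qq,+)$ or $G$ is thin.
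\end{theorem}
\begin{proof}
If $G$ is thin, we apply Lemma \ref{translate} and Theorem \ref{main}. If $G\leqslant\Qq$, then the finitely generated subgroups of $G$ are trivial or infinite cyclic, and we apply \cite{Cha} and Proposition \ref{locfree}.

Conversely, assume that the model companion exists. If $G$ is locally finite, then by Lemma \ref{translate} any of its models satisfies the assumption of Proposition \ref{necessary}. Since $\Delta=1$, we have $\rho(\Gamma)=G$, so $G$ is thin. Otherwise, $G$ is locally free by Theorem \ref{obstruction}. By Proposition \ref{ftwo}, $G$ is then torsion-free and locally cyclic, so it embeds in $\Qq$.
\end{proof}

We finish with the two problems left open by our results.
\begin{question}
Does the converse in Theorem \ref{groups} hold for all groups when $p=0$? What replaces the criterion of Theorem \ref{main} when $\Delta$ is infinite?
\end{question}
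By the proof of Theorem \ref{obstruction}, a negative answer to the first question would give a finitely generated non-free group of homological dimension one over every $\Ff_\ell$. This is close to the classical question of whether groups of homological dimension one are locally free (see \cite{KLL}).

\begin{thebibliography}{99}

\bibitem{Bel} V.~V. Belyaev, \emph{Locally finite groups with Chernikov Sylow $p$-subgroups}, Algebra and Logic 20 (1981).

\bibitem{BK1} \"O. Beyarslan and P. Kowalski, \emph{Model theory of Galois actions of torsion Abelian groups}, J. Inst. Math. Jussieu 22 (2023); arXiv:2003.02329.

\bibitem{BK2} \"O. Beyarslan and P. Kowalski, \emph{Galois actions of finitely generated groups rarely have model companions}, Bull. London Math. Soc. 56 (2024); arXiv:2210.00800.

\bibitem{BK3} \"O. Beyarslan and P. Kowalski, \emph{Melnikov residuals and stationary amalgamation in PAC fields}, arXiv:2611.21508.

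\bibitem{Cha} Z. Chatzidakis, \emph{Generic automorphisms of separably closed fields}, Illinois J. Math. 45 (2001).

\bibitem{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998).

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{Dix} M.~R. Dixon, \emph{Sylow theory, formations and Fitting classes in locally finite groups}, World Scientific, 1994.

\bibitem{FJ} M.~D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Gog} J. Gogolok, \emph{Existentially closed fields with operators in various categories}, arXiv:2606.17038.

\bibitem{GS} R.~L. Griess and P. Schmid, \emph{The Frattini module}, Arch. Math. 30 (1978).

\bibitem{HK1} D.~M. Hoffmann and P. Kowalski, \emph{Existentially closed fields with $G$-derivations}, J. London Math. Soc. 93 (2016); arXiv:1404.7475.

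\bibitem{HK2} D.~M. Hoffmann and P. Kowalski, \emph{Existentially closed fields with finite group actions}, J. Math. Log. 18 (2018); arXiv:1604.03581.

\bibitem{HK} D.~M. Hoffmann and P. Kowalski, \emph{Model theory of fields with finite group scheme actions}, J. Symb. Log. 88 (2023); arXiv:2006.03147 (the numbering used here is that of the preprint).

\bibitem{Kik} H. Kikyo, \emph{On generic predicates and automorphisms}, RIMS K\^oky\^uroku 1390 (2004).

\bibitem{KLL} P. Kropholler, P. Linnell and W. L\"uck, \emph{Groups of small homological dimension and the Atiyah Conjecture}, arXiv:math/0401312.

\bibitem{Lam} T.~Y. Lam, \emph{Lectures on modules and rings}, Springer, 1999.

\bibitem{Med} A. Medvedev, \emph{$\Qq$ACFA}, preprint, 2015.

\bibitem{Neu} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).

\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

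\bibitem{Sjo} N. Sj\"ogren, \emph{The model theory of fields with a group action}, Research Reports in Mathematics, Stockholm University, 2005.

\bibitem{Swa} R.~G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra 12 (1969).

\bibitem{Yan} M. Yanagawa, \emph{Baumslag--Solitar subgroups obstruct model companions for fields with group actions}, arXiv:2609.01996.

\end{thebibliography}

\end{document}
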